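\documentclass[12pt, leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short construction of arbitrarily large solutions\\ of the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Artzi, Calogero and Pankavich proved that a spherically symmetric solution of the repulsive Vlasov-Poisson system can start with arbitrarily small charge density and electric field, and later attain arbitrarily large values of both. They also showed that, without the initial smallness, the mass and the later time can be prescribed. We give one short proof of both theorems, which meets all of these requirements at once. The concentrated state is chosen first and the system is solved backward in time. The only estimate needed is an elementary bound on the velocity support, which uses neither the symmetry nor the sign of the force.
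\end{abstract}

\section{Introduction}
\subsection{The main results}
A collisionless plasma with one species of particles, interacting electrostatically, is described by the Vlasov-Poisson system
\begin{equation}\label{VP}
\left\{ \begin{aligned}
& \partial_{t}f+v\cdot\nabla_{x}f+E \cdot\nabla_{v}f=0,\\
& \rho(t,x)=\int_{\R^3} f(t,x,v)\,dv,\\
& E(t,x) = \int_{\R^3} \frac{x-y}{|x-y|^3}\, \rho(t,y) \, dy.
\end{aligned} \right.
\end{equation}
The unknown $f(t,x,v)\ge0$ is the density of particles with position $x\in\R^3$ and velocity $v\in\R^3$ at time $t$. It determines the charge density $\rho$, the electric field $E$, and the conserved total mass $M=\int\rho(t,x)\,dx$. We call $f$ spherically symmetric if $f(t,Ox,Ov)=f(t,x,v)$ for every orthogonal matrix $O$.

The purpose of this paper is to give a short proof of the following result.

\begin{theorem}\label{T1}
Let $C_1, C_2, M, T>0$ be given. Then \eqref{VP} has a smooth, global, spherically symmetric solution of total mass $M$ for which
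$$\|\rho(0)\|_\infty,\ \|E(0)\|_\infty\le C_1
\qquad\text{and}\qquad
\|\rho(T)\|_\infty,\ \|E(T)\|_\infty\ge C_2.$$
\end{theorem}

This contains both main theorems of Ben-Artzi, Calogero \& Pankavich \cite{BCP}. Their Theorem~1 gives all four inequalities for some $M$ and $T$. Their Theorem~2 gives the two inequalities at time $T$ for prescribed $M$ and $T$.

With no further work, the proof shows that the whole density at time $T$ can be prescribed, and that it need not be symmetric.

\begin{theorem}\label{T2}
Let $C_1,T>0$, and let $\sigma\in C_c^\infty(\R^3)$ be nonnegative and not identically zero. Then \eqref{VP} has a smooth, global solution for which
$$\|\rho(0)\|_\infty,\ \|E(0)\|_\infty\le C_1
\qquad\text{and}\qquad \rho(T)=\sigma.$$
\end{theorem}

\subsection{Background and previous results}
Solutions that pass from a dilute state to a concentrated one were constructed for the gravitational system by Rein \& Taegert \cite{RT}. The plasma case was treated in \cite{BCP} by sending a thin shell of particles toward the origin. That proof bounds from below the time at which each particle turns around, bounds its radius from above until then, and balances the parameters of the shell so that all particles are near the origin together. The method was adapted to the relativistic system in \cite{BCP2}. Building on the same trajectory lemmas, Zhang \cite{Zhang} obtained initial smallness in $C^k$, and Tan \cite{Tan} obtained concentration on a prescribed shell. We do not consider the relativistic or $C^k$ statements here.

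We go in the opposite direction. Since \eqref{VP} is reversible, it suffices to write down a concentrated state and show that it spreads out. For an unspecified time $T$, this could be deduced from Horst's decay theorem for symmetric plasmas \cite{Horst}. We do not use that theorem or any other decay result. The velocities in the concentrated state are ours to choose, and if they describe a fast expansion, then the spreading can be proved in a few lines. No turning times, angular momenta or radial equations of motion appear.

The ingredients are familiar. Data built from a function of a linear combination of $x$ and $v$ are used in \cite{RT,BCP} for the dilute state; we use them for the concentrated state. The quantity we track is a shifted and rescaled form of $x-tv$, which underlies the dispersion estimates of Illner \& Rein \cite{IR} and Perthame \cite{Per} and the support estimates of Pankavich \cite{Pank}. Related expanding coordinates appear in \cite{DR,Wang}. The continuity argument, in which decay of the density and of the field sustain each other, is a derivative-free relative of the small data argument of Bardos \& Degond \cite{BD}, with fast expansion in place of smallness.

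\subsection{Characteristics and time reversal}\label{prelim}
Like \cite{BCP}, we work with classical solutions and rely on their standard existence theory \cite{Pfaf,LP} (see also \cite{Glassey}). It states that every nonnegative $f_0\in C^1_c(\R^6)$ launches a unique global classical solution of \eqref{VP}, with support bounded on bounded time intervals. This solution is $C^\infty$ if $f_0$ is, and its mass is conserved. The characteristics, defined by
\begin{equation}\label{char}
\dot X(t)=V(t),\qquad \dot V(t)=E(t,X(t)),\qquad (X(0),V(0))=(x,v),
\end{equation}
depend continuously on $(t,x,v)$, define a bijection of $\R^6$ for each $t$, and satisfy
\begin{equation}\label{transport}
f(t,X(t),V(t))=f_0(x,v).
\end{equation}
By uniqueness, the solution is spherically symmetric if $f_0$ is.

If $g$ solves \eqref{VP}, with density $\rho_g$ and field $E_g$, and $T\in\R$, then substitution shows that
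\begin{equation}\label{reverse}
f(t,x,v)=g(T-t,x,-v)
\end{equation}
is also a solution, with $\rho(t)=\rho_g(T-t)$ and $E(t)=E_g(T-t)$. In particular, the Cauchy problem can be solved backward as well as forward, and we regard all solutions as defined for $t\in\R$.

\subsection{Paper organization}
In Section~\ref{proofs} we choose the data and deduce both theorems from a single lemma, which is stated and proved in Section~\ref{lemmas}.

\section{Proof of the main results}\label{proofs}

\subsection{Class of initial data}
Fix a radial function $\psi\in C_c^\infty(\R^3)$, supported in the unit ball, with
$$0\le\psi\le1,\qquad \psi(0)=1,\qquad \int_{\R^3}\psi(u)\,du=1.$$
Such a function exists because the unit ball has volume greater than one. Given $K>0$ and a nonnegative $\sigma\in C_c^\infty(\R^3)$ with integral $M>0$, set
\begin{equation}\label{data}
g_0(x,v)=\sigma(x)\,\psi(v-Kx).
\end{equation}
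Then $g_0\in C_c^\infty(\R^6)$, and $g_0$ is spherically symmetric if $\sigma$ is radial. The parameter $K$ is the rate of expansion. Whatever its value, $g_0$ has charge density $\sigma$ and mass $M$, and $0\le g_0\le\|\sigma\|_\infty$.

\subsection{Proof of Theorem~\ref{T1}}
We first choose $\sigma$ so concentrated that the density and field are large. We then choose $K$ so large that both have become small by time $T$, and reverse time.

\begin{proof}
Take $\eps>0$ so small that $M\eps^{-3}\ge C_2$ and $M\eps^{-2}\ge C_2$, and put
$$\sigma(x)=M\eps^{-3}\psi(x/\eps).$$
Let $g$ be the solution with data \eqref{data}. It is spherically symmetric and has mass $M$. Since $\sigma$ is radial and supported in $\{|x|\le\eps\}$, Gauss's law gives $|E_g(0,x)|=M\eps^{-2}$ for $|x|=\eps$. Also $\rho_g(0,0)=\sigma(0)=M\eps^{-3}$. Hence, for every $K$,
$$\|\rho_g(0)\|_\infty,\ \|E_g(0)\|_\infty\ge C_2.$$
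By Lemma~\ref{L1}, there are constants $A$ and $B$, independent of $K$, such that for all sufficiently large $K$
\begin{equation}\label{small}
\|\rho_g(T)\|_\infty\le\frac{A}{(1+KT)^3}\le C_1,\qquad
\|E_g(T)\|_\infty\le\frac{B}{(1+KT)^2}\le C_1.
\end{equation}
Fix such a $K$. The reversal \eqref{reverse} exchanges the times $0$ and $T$ and preserves mass and symmetry, so it yields the required solution $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
The special choice of $\sigma$ above served only to obtain the symmetry and the lower bounds.

\begin{proof}
Let $g$ be the solution with data \eqref{data} for the given $\sigma$. By Lemma~\ref{L1}, \eqref{small} holds for large $K$. The solution \eqref{reverse} then satisfies the required bounds at time $0$, and $\rho(T)=\rho_g(0)=\sigma$.
\end{proof}

\section{The dispersion lemma}\label{lemmas}
In the absence of a field, $(1+Kt)v-Kx$ is constant along trajectories, so the velocities present at any point $x$ lie in a ball of radius $(1+Kt)^{-1}$. The lemma rests on the fact that, for large $K$, the field can at most double this radius before time $T$.

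\begin{lemma}\label{L1}
Let $T>0$, let $g$ be the solution of \eqref{VP} with data \eqref{data}, and set
$$A=\frac{32\pi}{3}\|\sigma\|_\infty,\qquad B=4\pi A+M.$$
Suppose that $B\log(1+KT)<K$, as is the case for all large $K$. Then for $0\le t\le T$,
\begin{equation}\label{decay}
\|\rho_g(t)\|_\infty\le\frac{A}{(1+Kt)^3}
\qquad\text{and}\qquad
\|E_g(t)\|_\infty\le\frac{B}{(1+Kt)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Along a characteristic of $g$, put $U(t)=(1+Kt)V(t)-KX(t)$. By \eqref{char},
\begin{equation}\label{Udot}
\dot U(t)=(1+Kt)\,E_g(t,X(t)).
\end{equation}
Let $P(t)$ be the maximum of $|U(t)|$ over all characteristics that start in the compact set $\supp g_0$. Then $P$ is continuous, and $P(0)\le1$ by \eqref{data}.

We first show that \eqref{decay} holds at any time $t\ge0$ at which $P(t)\le2$. At such a time, \eqref{transport} shows that $g(t,x,\cdot)$ is bounded by $\|\sigma\|_\infty$ and vanishes outside the set
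$$\{v:\ |(1+Kt)v-Kx|\le2\}.$$
This is a ball of radius $2/(1+Kt)$, so integration in $v$ gives the bound on $\rho_g$. Next, splitting the integral at $|x-y|=R$, we have for every $R>0$
$$|E_g(t,x)|\le\int_{\R^3}\frac{\rho_g(t,y)}{|x-y|^2}\,dy\le4\pi R\,\|\rho_g(t)\|_\infty+\frac{M}{R^2}.$$
The choice $R=1+Kt$ gives the bound on $E_g$.

It remains to show that $P<2$ on $[0,T]$. If not, let $t_1\in(0,T]$ be the first time at which $P=2$. Then \eqref{decay} holds on $[0,t_1]$, and integrating \eqref{Udot} gives
$$2=P(t_1)\le1+\int_0^{t_1}\frac{B}{1+Kt}\,dt\le1+\frac{B\log(1+KT)}{K}<2,$$
a contradiction.
\end{proof}

\end{document}
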